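\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{THMMAIN}{Theorem \ref{thm:alg}}
\newtheorem*{CORMAIN}{Corollary \ref{cor:matroid}}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\lrw{\operatorname{lrw}}
\newcommand\cutrk{\operatorname{cutrk}}
\newcommand\cO{\mathcal{O}}
\newcommand\Layout{\textbf{Layout}}
\newcommand\Sweep{\textbf{Sweep}}

\begin{document}

\title[Linear rank-width by two sweeps]{Linear rank-width of distance-hereditary graphs by two sweeps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adler, Kant\'e, and Kwon proved that the linear rank-width of an $n$-vertex distance-hereditary graph, together with an optimal linear layout, can be found in time $\cO(n^2\log n)$. We give a short proof of this theorem, which also lowers the running time to $\cO(n^2)$. The same bound follows for the path-width of matroids of branch-width at most~$2$.

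The proof has two ingredients. We describe the limbs of Adler, Kant\'e, and Kwon by a cut-rank identity, and obtain the properties we need from submodularity. We then replace their dynamic programming by two greedy walks in a decomposition tree, as in the classical way of finding a longest path in a tree.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Linear rank-width} is the variant of rank-width~\cite{OumS06} in which the vertices are arranged in a sequence rather than in a tree. It contains the path-width of binary matroids as a special case~\cite{Oum05}, and is therefore NP-hard to compute~\cite{Kashyap08}. On forests it equals path-width~\cite{AdlerK15}. Adler, Kant\'e, and Kwon~\cite[Theorem~6.1]{AKK} showed how to compute it, with an optimal layout, in time $\cO(n^2\log n)$ on \emph{distance-hereditary graphs}, which are the graphs of rank-width at most~$1$~\cite{Oum05}. We give a simpler proof of their theorem, with a better bound.

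\begin{THMMAIN}
Given a distance-hereditary graph with $n$ vertices, one can compute its linear rank-width and a linear layout of that width in time $\cO(n^2)$.
\end{THMMAIN}

Jeong, Kim, and Oum~\cite{JeongKO17} found a polynomial-time algorithm for every class of bounded rank-width. It rests on a substantial extension of the typical sequences of Bodlaender and Kloks~\cite{BodlaenderK96}. For each fixed $k$, one can also decide in quadratic time whether a graph has linear rank-width at most $k$; see~\cite[Section~1.4]{ChoiKO26}. This does not imply Theorem~\ref{thm:alg}, because the width of a distance-hereditary graph can be of order $\log n$.

As in~\cite{AKK}, the theorem carries over to matroids.

\begin{CORMAIN}
Given an independence oracle for an $n$-element matroid of branch-width at most $2$, one can compute its path-width and a linear layout of that width in time $\cO(n^2)$.
\end{CORMAIN}

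We keep two ideas from~\cite{AKK}. The first is to attach to each branch of a decomposition a vertex-minor, its \emph{limb}. The second is that the width exceeds $k$ exactly when three limbs of width at least $k$ meet, and that otherwise layouts of limbs can be concatenated along a path. For trees, criteria of this kind go back to Parsons~\cite{Parsons78}; see also~\cite{EllisST94,MegiddoHGJP88}.

Most of the work in~\cite{AKK} goes into showing that limbs are invariant under local complementation, that the operations of taking limbs commute, and that the widths of iterated limbs can be tabulated along critical nodes. Our proof has none of these steps. If $A,B,C$ are the three branches at a node of a cubic decomposition tree, then the limb $G_A$ satisfies
\[\cutrk_{G_A}(X)=\cutrk_G(B\cup X)-1\qquad\text{for all }X\subseteq A.\]
This identity reduces the structural part to a standard uncrossing argument (compare~\cite{Nagamochi12}). To find the path, we walk greedily from any leaf to a leaf $x$, and then walk again from $x$. This imitates the well-known procedure for a longest path in a tree~\cite{Bulterman02}. The recursive calls that guide the walks and check the result have total size at most $3n$. Plain recursion thus decides width $k$ in time $\cO(3^kn)$, and the three-limb criterion gives $3^k=\cO(n)$. The only outside results used for Theorem~\ref{thm:alg} are the submodularity of cut-rank and the construction of distance-hereditary graphs from pendant vertices and twins.

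Section~\ref{sec:prelim} sets up the decompositions, and Section~\ref{sec:limbs} treats limbs. We prove the characterization in Section~\ref{sec:char} and Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Two consequences follow: Section~\ref{sec:matroid} deals with matroids, and Section~\ref{sec:canonical} recovers the characterization in the form given in~\cite{AKK}.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite, simple, and nonempty. A vertex is \emph{pendant} if it has exactly one neighbor. Two vertices $u,v$, adjacent or not, are \emph{twins} if they have the same neighbors outside $\{u,v\}$. A graph is \emph{distance-hereditary} if its connected induced subgraphs preserve distances.

\begin{theorem}[Bandelt and Mulder~\cite{BandeltM86}; Damiand, Habib, and Paul~\cite{DamiandHP01}]\label{thm:dh}
A graph with at least two vertices is connected and distance-hereditary if and only if it can be built from $K_2$ by repeatedly adding a pendant vertex or a twin of a vertex. For a graph with $n$ vertices and $m$ edges, such a construction can be found in time $\cO(n+m)$.
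\end{theorem}

\subsection{Linear rank-width and vertex-minors}

Let $M_G$ be the adjacency matrix of a graph $G$ over the binary field. For $X\subseteq V(G)$, the \emph{cut-rank} $\cutrk_G(X)$ is the rank of the submatrix $M_G[X,V(G)\setminus X]$. A set and its complement have the same cut-rank, and cut-rank is submodular~\cite{OumS06}:
\[\cutrk_G(X\cup Y)+\cutrk_G(X\cap Y)\le\cutrk_G(X)+\cutrk_G(Y).\]
A \emph{linear layout} of $G$ is an ordering of $V(G)$. Its \emph{width} is the largest cut-rank of a prefix, where prefixes are viewed as sets and may be empty. The \emph{linear rank-width} $\lrw(G)$ is the least width of a linear layout. We write $\oplus$ for the concatenation of layouts. Concatenating optimal layouts of the components of $G$ gives an optimal layout of $G$, so $\lrw(G)$ is the largest linear rank-width of a component.

The \emph{local complementation} at a vertex $v$ complements the subgraph induced on the neighbors of $v$; the result is denoted by $G*v$. It preserves cut-rank (see~\cite{Oum05}). Indeed, we may assume $v\in X$, and then its effect on $M_G[X,V(G)\setminus X]$ is to add the row of $v$ to the rows of the neighbors of $v$. A \emph{vertex-minor} of $G$ is a graph obtained by local complementations and vertex deletions. Its linear rank-width is at most that of $G$.

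\subsection{Cubic decompositions and local complementations}

We use split decompositions whose bags have three vertices, presented as in~\cite{EppsteinGM05,GioanP12}. The facts in this subsection are known in essence (see also~\cite{Bouchet88}), and we prove them for completeness.

Let $T$ be a forest whose nodes have degree $0$, $1$, or $3$. The nodes of degree $3$ are \emph{inner nodes}, and the others are \emph{leaves}. A \emph{turn} at an inner node is an unordered pair of edges incident with it. A \emph{cubic decomposition} is such a forest in which at most one of the three turns at each inner node is declared \emph{forbidden}. The other turns are \emph{allowed}, and a path is \emph{allowed} if all its turns are. We call $T$ a cubic decomposition \emph{of $G$} if $V(G)$ is the set of leaves of $T$, and two vertices are adjacent exactly when an allowed path joins them. Note that $T$ has size $\cO(\abs{V(G)})$.

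\begin{lemma}\label{lem:exists}
A graph has a cubic decomposition if and only if it is distance-hereditary, and one can then be found in time $\cO(n+m)$. The components of a cubic decomposition are cubic decompositions of the components of the graph.
\end{lemma}

\begin{proof}
Take a cubic decomposition that is a tree with at least two leaves. Subdivide the edge at a leaf $u$ by a node $t$, and attach a new leaf $v$ to $t$. If we forbid no turn at $t$, or the turn $utv$, then we have added a twin $v$ of $u$ to the graph. If we forbid another turn, then, up to exchanging the names $u$ and $v$, we have added a pendant vertex $v$ adjacent to $u$. Every such tree arises by these steps from a single edge, which decomposes $K_2$. By Theorem~\ref{thm:dh}, these trees therefore decompose exactly the connected distance-hereditary graphs with at least two vertices, and can be built in linear time. The lemma follows by taking disjoint unions, isolated vertices being isolated leaves.
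\end{proof}

\begin{lemma}\label{lem:update}
Given a cubic decomposition $T$ of an $n$-vertex graph $G$ with $n\ge2$ and a vertex $v$, one can compute cubic decompositions of $G*v$ and of $G\setminus v$ in time $\cO(n)$.
\end{lemma}

\begin{proof}
For $G*v$, traverse $T$ from $v$. Whenever the path from $v$ to an inner node $t$ extends to an allowed path along both of the other edges at $t$, switch the turn formed by these two edges between allowed and forbidden. The result is a cubic decomposition. No path starting at $v$ uses a switched turn, so $v$ keeps its neighbors. Let $u,w$ be two other leaves in the component of $v$, and let $t$ be the node where the paths between $u,v,w$ meet. Every turn of the $u$--$w$ path, except the one at $t$, lies on the $v$--$u$ path or the $v$--$w$ path, and so is unchanged. If $u$ and $w$ are neighbors of $v$, then these turns are allowed and the turn at $t$ is switched, so the adjacency of $u$ and $w$ changes. Suppose instead that, say, $u$ is not a neighbor of $v$. If the turn at $t$ is switched, then the $v$--$u$ path has a forbidden turn strictly between $t$ and $u$, so $u$ and $w$ are nonadjacent both before and after. Thus we obtain $G*v$.

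For $G\setminus v$, color $v$ red, and repeat the following while there is a red leaf $u$. If $u$ has no inner neighbor, remove it. Otherwise remove $u$ and its neighbor $t$, and let $p,q$ be the other neighbors of $t$. If the turn $ptq$ was allowed, add an edge $pq$ in place of $pt$ and $tq$. If it was forbidden, attach a new red leaf to each of $p$ and $q$ in place of $t$. No step changes the adjacency between uncolored leaves. Each step removes a red leaf, and at most two red leaves are created per inner node removed, so there are $\cO(n)$ steps.
\end{proof}

\section{Limbs in cubic decompositions}\label{sec:limbs}

In this section and the next, $T$ is a cubic decomposition of a connected graph $G$ with vertex set $V$, where $\abs{V}\ge2$. Thus $T$ is a tree. The \emph{branches} at an inner node $t$ are the three subsets of $V$ lying in the three components of $T\setminus t$.

Each edge at an inner node belongs to an allowed turn there, so every allowed path extends to an allowed path between two leaves. Hence the edges of $G$ whose paths use a given edge of $T$ form a complete bipartite graph with nonempty sides. In particular, \emph{every branch has cut-rank $1$}.

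Let $A,B,C$ be the branches at $t$. Replace the components of $T\setminus t$ containing $B$ and $C$ by single leaves $b$ and $c$. This gives a cubic decomposition of a connected graph $H$ on $A\cup\{b,c\}$. Define
\[
H':=\begin{cases}
H*b&\text{if no turn at $t$ is forbidden,}\\
H*a*b&\text{if the turn $btc$ is forbidden, where $a$ is a neighbor of $b$ in $H$,}\\
H&\text{otherwise.}
\end{cases}
\]
The \emph{limb} of $A$ is the graph $G_A:=H'\setminus\{b,c\}$. The next lemma shows in particular that its cut-rank function does not depend on the choices made.

\begin{lemma}\label{lem:limb}
The limb $G_A$ is distance-hereditary, and a cubic decomposition of it can be computed from $T$ in time $\cO(\abs{A})$. For every $X\subseteq A$,
\begin{equation}\label{eq:limb}
\cutrk_G(B\cup X)=\cutrk_G(C\cup X)=\cutrk_{G_A}(X)+1.
\end{equation}
\end{lemma}

\begin{proof}
The decomposition of $H$ can be copied from $T$, and $a$ can be found, in time $\cO(\abs{A})$. So the first sentence follows from Lemmas~\ref{lem:exists} and~\ref{lem:update}.

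Consider the matrix $M_G[B\cup X,\,C\cup(A\setminus X)]$. The vertices of $B$ whose path to $t$ is allowed have equal rows, and there is at least one such vertex. The other vertices of $B$ have zero rows. The same holds for the columns of $C$. Keeping one such row and one such column gives the matrix of the cut $X\cup\{b\}$ in $H$. Therefore
\[\cutrk_G(B\cup X)=\cutrk_H(X\cup\{b\})=\cutrk_{H'}(X\cup\{b\}),\]
and likewise $\cutrk_G(C\cup X)=\cutrk_{H'}(X\cup\{c\})$.

In $H'$, one of $b,c$ has the other as its only neighbor. This is immediate in the third case of the definition. In the first two cases, $b$ and $c$ are adjacent twins in $H$ and in $H*a$, respectively, so the local complementation at $b$ removes every edge at $c$ except $bc$. Consequently, in the matrix of any cut of $H'$ separating $b$ from $c$, the entry for $bc$ is the only nonzero entry of its row or of its column. Deleting this row and this column lowers the rank by exactly $1$, which proves~\eqref{eq:limb}.
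\end{proof}

The following inequality is all we need in order to compare layouts of $G$ with layouts of its limbs.

\begin{proposition}\label{prop:uncross}
Let $A$ be a branch and let $S\subseteq V$. If both $S$ and $V\setminus S$ have a vertex outside $A$, then $\cutrk_{G_A}(S\cap A)\le\cutrk_G(S)-1$.
\end{proposition}

\begin{proof}
If a set $Z$ meets a branch $D$, then $\cutrk_G(Z\cap D)\ge1=\cutrk_G(D)$ because $G$ is connected. So submodularity gives $\cutrk_G(Z)\ge\cutrk_G(Z\cup D)$.

Let $B,C$ be the other two branches at the node of $A$. They are nonempty and $S$ separates two vertices of $B\cup C$, so $S$ separates a vertex of $B$ from a vertex of $C$. By symmetry we may assume that $S$ meets $B$ and $V\setminus S$ meets $C$. Then $Z:=V\setminus(S\cup B)$ meets $C$, and
\[\cutrk_G(S)\ge\cutrk_G(S\cup B)=\cutrk_G(Z)\ge\cutrk_G(Z\cup C).\]
The complement of $Z\cup C$ is $B\cup(S\cap A)$, so~\eqref{eq:limb} completes the proof.
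\end{proof}

\begin{corollary}\label{cor:monotone}
If $A'\subseteq A$ are branches, then $\lrw(G_{A'})\le\lrw(G_A)$.
\end{corollary}

\begin{proof}
Let $B,C$ be the other two branches at the node of $A$, and let $X\subseteq A$. The set $B\cup X$ contains $B$ and avoids $C$. By Proposition~\ref{prop:uncross} and~\eqref{eq:limb},
\[\cutrk_{G_{A'}}(X\cap A')\le\cutrk_G(B\cup X)-1=\cutrk_{G_A}(X).\]
Now restrict an optimal layout of $G_A$ to $A'$.
\end{proof}

\section{Characterizing linear rank-width by limbs}\label{sec:char}

Fix an integer $k\ge1$. A branch $A$ is \emph{light} if $\lrw(G_A)\le k-1$, and \emph{heavy} otherwise. By Corollary~\ref{cor:monotone}, a branch containing a heavy branch is heavy. The following is the analogue of~\cite[Theorem~4.1]{AKK} for cubic decompositions.

\begin{theorem}\label{thm:char}
We have $\lrw(G)\le k$ if and only if there is a light branch at every inner node of $T$.
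\end{theorem}

\begin{proof}[Proof of the forward direction]
Let $L$ be a layout of $G$ of width at most $k$. At any inner node, some branch $A$ contains neither the first nor the last vertex of $L$. Proposition~\ref{prop:uncross} applies to every nonempty proper prefix of $L$. So the restriction of $L$ to $A$ is a layout of $G_A$ of width at most $k-1$.
\end{proof}

For the converse, consider a path in $T$ from a leaf $x$ to another leaf $y$. At each of its inner nodes, the \emph{front branch} is the branch containing $y$, and the \emph{side branch} is the one containing neither $x$ nor $y$. The side branches partition $V\setminus\{x,y\}$.

\begin{lemma}\label{lem:concat}
Let $A_1,\ldots,A_p$ be the side branches of the path from $x$ to $y$, in order. If $L_i$ is a layout of $G_{A_i}$ of width at most $k-1$ for each $i$, then $(x)\oplus L_1\oplus\cdots\oplus L_p\oplus(y)$ is a layout of $G$ of width at most $k$.
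\end{lemma}

\begin{proof}
The prefixes $\emptyset$, $\{x\}$, and $V$ have cut-rank at most $1$. Any other prefix is $B\cup X$, where $B=\{x\}\cup A_1\cup\cdots\cup A_{i-1}$ and $X$ is a prefix of $L_i$, for some $i$. Since $B$ and $A_i$ are branches at the same node, \eqref{eq:limb} gives $\cutrk_G(B\cup X)\le k$.
\end{proof}

A path from a leaf to another leaf is a \emph{sweep} if its front branch is heavy at every node where its side branch is heavy. There is a sweep starting at any leaf: walk away from the leaf, and enter a heavy branch whenever one of the two branches ahead is heavy.

\begin{lemma}\label{lem:sweeps}
Suppose that there is a light branch at every inner node. Let $P$ be a sweep ending at $x$, and let $Q$ be a sweep starting at $x$. Then every side branch of $Q$ is light.
\end{lemma}

\begin{proof}
Suppose that the side branch of $Q$ at a node $t$ is heavy. Since $Q$ is a sweep, both branches at $t$ that avoid $x$ are heavy. Let $s$ be the node of $P$ nearest to $t$; it is an inner node. The side branch of $P$ at $s$ is one of these two branches if $s=t$, and contains both if $s\ne t$. So it is heavy. Since $P$ is a sweep, its front branch at $s$ is heavy too. The path from $t$ to $x$ passes through $s$, so this front branch is contained in the branch at $t$ that contains $x$. Hence all three branches at $t$ are heavy, a contradiction.
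\end{proof}

\begin{proof}[Proof of the backward direction of Theorem~\ref{thm:char}]
Take any sweep, and a second sweep starting where the first one ends. Apply Lemma~\ref{lem:sweeps}, and then Lemma~\ref{lem:concat} to the second sweep.
\end{proof}

The theorem gives the bound on the width that we need for the running time.

\begin{corollary}\label{cor:size}
For $k\ge1$, every distance-hereditary graph of linear rank-width at least $k$ has at least $2\cdot3^{k-1}$ vertices.
\end{corollary}

\begin{proof}
This is clear for $k=1$. If the width is at least $k+1$, then Theorem~\ref{thm:char}, applied to a component of largest width, gives three disjoint branches whose limbs have linear rank-width at least $k$. These limbs are distance-hereditary, so by induction each has at least $2\cdot3^{k-1}$ vertices.
\end{proof}

\section{Computing linear rank-width by two sweeps}\label{sec:alg}

\begin{theorem}\label{thm:alg}
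Given a distance-hereditary graph with $n$ vertices, one can compute its linear rank-width and a linear layout of that width in time $\cO(n^2)$.
\end{theorem}

\noindent\textbf{The algorithm.}
The procedure $\Layout(T,k)$ takes a cubic decomposition $T$ of a graph $G$ and an integer $k\ge0$. It returns a layout of $G$ of width at most $k$ if there is one, and fails otherwise. To \emph{test} a branch $A$ means to compute a cubic decomposition $T_A$ of $G_A$ by Lemma~\ref{lem:limb}, leaving $T$ unchanged, and to call $\Layout(T_A,k-1)$.

\medskip
\noindent$\Sweep(r)$. Walk in $T$ away from the leaf $r$. At each inner node, name the two branches ahead $A$ and $A'$ so that $\abs{A}\le\abs{A'}$, and test $A$. Continue towards $A$ if the test fails, and towards $A'$ if it succeeds. Return the leaf reached.

\medskip
\noindent$\Layout(T,k)$. Carry out the following steps on each component of $T$. Fail if they fail on some component, and otherwise concatenate the resulting layouts.
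\begin{enumerate}
\item If the component is a single leaf, return it. Otherwise, if $k=0$, fail.
\item Choose a leaf $r$. Let $x:=\Sweep(r)$ and $y:=\Sweep(x)$.
\item Test the side branches $A_1,\ldots,A_p$ of the path from $x$ to $y$, in order. If a test fails, fail. Otherwise the tests return layouts $L_1,\ldots,L_p$; return $(x)\oplus L_1\oplus\cdots\oplus L_p\oplus(y)$.
\end{enumerate}

\begin{proposition}\label{prop:layout}
The procedure $\Layout(T,k)$ is correct, and runs in time $\cO(3^kn)$ when $T$ has $n$ leaves.
\end{proposition}

\begin{proof}
The components of $T$ are found in linear time and correspond to those of $G$, so we may assume that $T$ is a tree. We use induction on $k$. Step~(1) settles the cases $n=1$ and $k=0$, since a connected graph with at least two vertices has positive linear rank-width.

\smallskip
\noindent\textbf{Correctness.}
By induction, the test of a branch succeeds exactly when the branch is light. So at each inner node, $\Sweep$ either enters a heavy branch or leaves a light side branch, and the path that it follows is a sweep. If $\lrw(G)\le k$, then all tests in Step~(3) succeed, by Theorem~\ref{thm:char} and Lemma~\ref{lem:sweeps}. If they all succeed, then the layout returned has width at most $k$, by Lemma~\ref{lem:concat}.

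\smallskip
\noindent\textbf{Running time.}
The branch tested at a node by $\Sweep$ is no larger than the side branch left at that node. The side branches of a path are disjoint, so each of the two sweeps tests branches of total size at most $n$. So does Step~(3). The recursive calls therefore have parameter $k-1$ and at most $3n$ leaves in total.

The sizes of the branches are computed by one traversal of $T$ before each sweep. By Lemma~\ref{lem:limb}, preparing all the tests takes time $\cO(n)$. Hence the work outside the recursive calls is at most $cn$ for an absolute constant $c$. By induction, the total time is at most $cn(1+3+\cdots+3^k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $G$ be the graph, let $m$ be its number of edges, and let $\ell:=\lrw(G)$. Compute a cubic decomposition $T$ by Lemma~\ref{lem:exists}. Call $\Layout(T,k)$ for $k=0,1,2,\ldots$ until a call succeeds. By Proposition~\ref{prop:layout}, this happens at $k=\ell$ and yields an optimal layout, in total time $\cO(m+3^{\ell}n)$. By Corollary~\ref{cor:size} we have $3^{\ell}\le3n/2$, so the time is $\cO(n^2)$.
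\end{proof}

\section{Path-width of matroids of branch-width at most $2$}\label{sec:matroid}

For a matroid $M$ with ground set $E$ and rank function $r$, let
\[\lambda_M(X):=r(X)+r(E\setminus X)-r(E)+1.\]
Branch-width and path-width of $M$ are defined from $\lambda_M$ in the same way as rank-width and linear rank-width are defined from cut-rank. We count an oracle call as one step. The reduction below is the one in~\cite[Section~7]{AKK}.

\begin{corollary}\label{cor:matroid}
Given an independence oracle for an $n$-element matroid of branch-width at most $2$, one can compute its path-width and a linear layout of that width in time $\cO(n^2)$.
\end{corollary}

\begin{proof}
Branch-width does not increase under taking minors, and $U_{2,4}$ has branch-width $3$. So the matroid $M$ has no $U_{2,4}$-minor, and is binary by Tutte's theorem~\cite{Tutte58}. Find a base $B$ greedily. With $\cO(n^2)$ oracle calls, build the fundamental graph $G$ on $E$, in which $e\in B$ is adjacent to $f\notin B$ when $(B\setminus\{e\})\cup\{f\}$ is independent. Oum~\cite{Oum05} proved that $\cutrk_G=\lambda_M-1$, and that graphs of rank-width at most $1$ are distance-hereditary. Thus Theorem~\ref{thm:alg} applies to $G$, and gives an optimal layout of $M$ and its width.
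\end{proof}

\section{The characterization for canonical decompositions}\label{sec:canonical}

This section is not needed for the algorithm. We show that Theorem~\ref{thm:char} implies the characterization as stated in~\cite{AKK}, whose terminology for split decompositions we use.

Let $G$ be a connected distance-hereditary graph with at least three vertices, and let $D$ be its canonical split decomposition~\cite{CunninghamE80}. Every bag $K$ of $D$ is a complete graph or a star~\cite{Bouchet88}. For $w\in V(K)$, let $U_w:=\{w\}$ if $w$ is unmarked, and otherwise let $U_w$ be the set of vertices of $G$ in the component of $D\setminus V(K)$ attached to $w$. Let $N_w$ be the set of vertices of $U_w$ with a neighbor outside $U_w$. The sets $U_w$ partition $V(G)$. Two sets $N_w$ and $N_{w'}$ are completely joined if $ww'\in E(K)$, and have no edges between them otherwise. Let $H_w$ be obtained from $G[U_w]$ by adding a vertex $v$ with neighborhood $N_w$, and put
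\[
F_w:=\begin{cases}
H_w*v\setminus v&\text{if $K$ is complete,}\\
H_w\setminus v&\text{if $w$ is a leaf of the star $K$,}\\
H_w*y*v\setminus v&\text{if $w$ is the center of the star $K$, where $y\in N_w$.}
\end{cases}
\]
For marked $w$, this is the graph of the limb defined in~\cite{AKK}, up to a further local complementation at $y$ in the last case. For unmarked $w$, it is a single vertex.

\begin{corollary}[{Adler, Kant\'e, and Kwon~\cite[Theorem~4.1]{AKK}}]
Let $k\ge1$. Then $\lrw(G)\le k$ if and only if, for every bag $K$, we have $\lrw(F_w)\le k$ for all $w\in V(K)$, with equality at most twice.
\end{corollary}

\begin{proof}
Replace every bag by a cubic decomposition of it. For each marked edge $ww'$, merge the edges at the leaves $w$ and $w'$ into one edge, discarding these leaves. The result is a cubic decomposition of $G$. Let $t$ be an inner node coming from a bag $K$. A branch $A$ at $t$ is the union of the sets $U_w$ over some $W\subseteq V(K)$. We claim that, with suitable choices, $G_A$ is the disjoint union of the graphs $F_w$ for $w\in W$. We use the notation of Section~\ref{sec:limbs}, and the fact that a turn at $t$ is allowed exactly when $G$ has an edge between the two corresponding branches.

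If $K$ is complete, then $G_A$ arises from $G[A]$ by complementing the subgraph on $\bigcup_{w\in W}N_w$. If $K$ is a star with center outside $W$, then $G_A=G[A]$. The claim holds in both cases. If $K$ is a star with center $z\in W$, take $a=y\in N_z$, and let $N$ be the union of the sets $N_w$ for $w\in W\setminus\{z\}$. In $H*y$, every vertex of $N$ is adjacent to $b$ and has the same neighbors in $U_z$ as $b$. So the local complementation at $b$ removes all edges between $N$ and $U_z$, and complements the subgraph on $N$ for the second time. On $U_z$ it leaves $F_z$. This proves the claim.

Thus $A$ is heavy if and only if $\lrw(F_w)\ge k$ for some $w\in W$. Any three of the sets $U_w$ lie in three different branches at some node coming from $K$. By Theorem~\ref{thm:char}, $\lrw(G)\le k$ if and only if each bag has at most two vertices $w$ with $\lrw(F_w)\ge k$. Finally, $H_w$ is isomorphic to an induced subgraph of $G$, so $\lrw(F_w)\le\lrw(G)$ always holds.
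\end{proof}

\section{Concluding remarks}

The proof of Theorem~\ref{thm:alg} gives the running time $\cO(m+3^{\lrw(G)}n)$, which is linear when the width is bounded. The estimate $3^{\lrw(G)}\le3n/2$ cannot be improved, since the distance-hereditary obstructions of Jeong, Kwon, and Oum~\cite{JeongKO14} attain it. On the other hand, the algorithm shares no information between its recursive calls, and we have not tried to optimize it. We leave open whether linear time is possible for all distance-hereditary graphs.

\end{document}
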